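# A short proof of the Huang–Sukochev majorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sukochev characterized Hardy–Littlewood–Pólya majorization in a semifinite von Neumann algebra with infinite trace, found the extreme points of the majorization orbit, and settled a conjecture of Hiai. We give a short, self-contained proof of their whole theorem. The doubly stochastic map comes from an explicit two-point formula. The extreme points are read off from one continuous function on the real line.

## 1. The theorem

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$ such that $\tau(1)=\infty$. Let $L_1^h$ be the self-adjoint part of $L_1(\mathcal M,\tau)$. For $z\in L_1^h$, write $E^z$ for the spectral measure and $s(z)=1-E^z\{0\}$ for the support. The *distribution* of $z$ is the σ-finite measure $\nu_z=\tau\circ E^z$ on $\mathbb R\setminus\{0\}$. For $z\ge0$, the function
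$$\lambda(t;z)=\inf\{r\ge 0:\tau(E^z(r,\infty))\le t\},\qquad t>0,$$
is nonincreasing and right-continuous, and has the same distribution as $z$. An *atom* is a minimal nonzero projection. Atoms have finite trace.

For $x,y\in L_1^h$, write $x\prec y$ if $\tau(x)=\tau(y)$ and
$$\int_0^t\lambda(s;x_\pm)\,ds\le\int_0^t\lambda(s;y_\pm)\,ds\qquad\text{for all }t>0\text{ and both signs}.$$
Put $\Omega(y)=\{x\in L_1^h:x\prec y\}$.

A linear map between algebras with traces is *doubly stochastic* if it is positive and unital and preserves the trace of positive elements. It induces, by continuity, a positive trace-preserving map of the $L_1$-spaces.

**Theorem** (Huang–Sukochev [HS, Theorem 1.2]). *Let $x,y\in L_1^h$.*

**(I)** *The following are equivalent.*

- *(a) There are semifinite algebras $\mathcal A,\mathcal B\supset\mathcal M$, with traces extending $\tau$, and a doubly stochastic map $\varphi:\mathcal A\to\mathcal B$ with $\varphi(y)=x$.*
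- *(b) $x\prec y$.*
- *(c) $\tau(x)=\tau(y)$, and $\tau((\pm x-r)_+)\le\tau((\pm y-r)_+)$ for all $r\in\mathbb R$ and both signs.*
- *(d) $\tau(F(x))\le\tau(F(y))$ for every convex $F:\mathbb R\to\mathbb R$ with $F(0)=0$ such that $F(x)$ and $F(y)$ are integrable.*

*In (a), $\varphi$ can be chosen normal.*

**(II)** *If $\mathcal M$ is not σ-finite, one can always take $\mathcal A=\mathcal B=\mathcal M$ in (a), with $\varphi$ normal. If $\mathcal M$ is σ-finite, there is a pair $x\prec y$ such that no doubly stochastic map on $\mathcal M$, normal or not, sends $y$ to $x$.*

**(III)** *The operator $x$ is an extreme point of $\Omega(y)$ if and only if, for each sign and each $t>0$, the number $c=\lambda(t;x_\pm)$ satisfies one of the following.*

- *(i) $c=\lambda(t;y_\pm)$.*
- *(ii) $c\ne\lambda(t;y_\pm)$, the projection $E^{x_\pm}\{c\}$ is an atom, and*
$$\int_{\{s:\,\lambda(s;x_\pm)=c\}}\lambda(s;y_\pm)\,ds=c\,\tau(E^{x_\pm}\{c\}).$$

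**(IV)** *If $\mathcal M$ is a factor, the extreme points of $\Omega(y)$ form the $L_1$-closure of the unitary orbit of $y$.*

As in [HS], the inclusions in (a) need not be unital.

### Previous work

For finite measure spaces, (a)⇔(b) is due to Ryff [R1] and Day [D]. Hiai [H] proved it for positive operators when the trace is finite. For finite traces, the extreme points were found by Ryff [R2] in $L_1(0,1)$ and by Dauitbek, Huang and Sukochev [DHS] in general. Part (IV) is due to Hiai and Nakamura [HN] and is quoted in [HS].

The only proof of the full theorem that I know is the one in [HS]. Its construction of $\varphi$ uses Ryff's measure-preserving transformations, a decomposition into countably many majorizations on sets of finite measure, Day's theorem, and isomorphism theorems for abelian algebras. Its proof of (III) uses an appendix of seven auxiliary results and refers to [DHS] for part of the argument. The later accounts [MM] and [LSWW, Appendix A] treat majorization of positive elements, through semi-doubly stochastic and doubly substochastic maps respectively.

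### What is new

The contribution is the proof, which assumes no result of majorization theory. It has three main steps.

1. Proposition 4 constructs a normal, completely positive $\varphi$ on $\mathcal M$ itself whenever the common kernel of $x$ and $y$ has infinite trace. This gives both existence statements at once, with no decomposition of the majorization and no reduction to atomless algebras.
2. The obstruction in (II) follows from the same one-line inequality that proves (a)⇒(c).
3. Proposition 5 is an extreme point criterion that involves no rearrangements and treats both signs together. One perturbation proves its necessity, and the equality case of Lemma 1 proves its sufficiency.

Several ideas are borrowed, and all are proved here. The kernel in Lemma 2 is the inverse transform martingale kernel of Jourdain and Margheriti [JM], adapted to infinite measures. The intervals in Proposition 5 are the analogues of the irreducible components of Beiglböck and Juillet [BJ]. Trace-zero perturbations are used in [R2, DHS, HS, LP]. The example in Section 4 is obtained by averaging, as in [HS]. The material of Section 2 is classical; see [C, H].

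We use the spectral theorem, the basic properties of the trace on measurable operators [FK], and standard measure theory. In particular, $\tau(\xi(z))=\int\xi\,d\nu_z$ for nonnegative or integrable Borel $\xi$ with $\xi(0)=0$. Part (IV) also uses comparison of projections in a factor.

## 2. The elementary implications

**Lemma 1.** *Let $z\in L_1^h$ and $r\ge0$. Let $e$ be a projection, of finite trace if $r>0$. Then $\tau((z-r)e)\le\tau((z-r)_+)$, with equality if and only if*
$$E^z(r,\infty)\le e\le E^z[r,\infty).$$

*Proof.* With $w=z-r$, the difference of the two sides is $\tau((1-e)w_+(1-e))+\tau(ew_-e)$. It is nonnegative, and it vanishes exactly when $w_+(1-e)=0$ and $w_-e=0$. ∎

Define
$$h_r(t)=\begin{cases}(t-r)_+,&r\ge0,\\(r-t)_+,&r<0,\end{cases}\qquad P_z(r)=\tau(h_r(z)),\qquad u=P_y-P_x .$$
Lemma 1, applied to $z$ or $-z$, expresses $P_z(r)$ as a maximum over projections. Hence
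$$|P_z(r)-P_{z'}(r)|\le\|z-z'\|_1.\tag{1}$$

The function $P_z$ is continuous except for a jump of size $\tau(z)$ at $0$. So if $\tau(x)=\tau(y)$, then $u$ is continuous, and replacing $(x,y)$ by $(-x,-y)$ replaces $u(r)$ by $u(-r)$. We call this replacement *symmetry*.

For $r<0$, both sides of the inequalities in (c) are infinite. Thus **(c) says that $\tau(x)=\tau(y)$ and $u\ge0$.**

**(b)⇔(c).** Both conditions include $\tau(x)=\tau(y)$. From now on, put
$$f=\lambda(\cdot\,;x_+),\qquad g=\lambda(\cdot\,;y_+),\qquad D(t)=\int_0^t(g-f).$$
Call $(t,r)\in[0,\infty)^2$ a *cut* if $f\ge r$ on $(0,t)$ and $f\le r$ on $(t,\infty)$. For a cut we have $P_x(r)=\int_0^t(f-r)$, and therefore
$$u(r)=D(t)+\int_0^t(r-g)_++\int_t^\infty(g-r)_+\ \ge\ D(t).\tag{2}$$
Every $r>0$ belongs to a cut, so $D\ge0$ implies $u\ge0$ on $[0,\infty)$. Conversely, $(t,f(t))$ is a cut for every $t>0$. Exchanging $x$ and $y$ in (2) therefore gives $D(t)\ge u(g(t))$, so $u\ge0$ implies $D\ge0$. Symmetry handles the negative parts.

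**(c)⇔(d).** Taking $F(t)=\pm t$ and $F=h_r$ gives (d)⇒(c). Conversely, a convex $F$ with $F(0)=0$ can be written
$$F(t)=\gamma t+\int h_r(t)\,d\mu(r),$$
where $\gamma$ is its left derivative at $0$ and $\mu=F''$ is a positive measure. By Tonelli's theorem, $\tau(F(z))=\gamma\tau(z)+\int P_z\,d\mu$ for $z=x,y$. So (c) implies (d).

**(a)⇒(c).** Clearly $\tau(x)=\tau(y)$. For $r>0$ we have $y\le(y-r)_++\min(y_+,r)$. The last term is bounded, integrable, and at most $r\,s(y_+)$. Hence, whether or not $\varphi$ is normal,
$$x=\varphi(y)\le\varphi((y-r)_+)+r\,\varphi(s(y_+)).\tag{3}$$
In particular, $x-r\le\varphi((y-r)_+)$. Compressing by $E^x(r,\infty)$ and taking traces gives $P_x(r)\le P_y(r)$. Symmetry and continuity give $u\ge0$ on $\mathbb R$.

## 3. Construction of doubly stochastic maps

**Lemma 2.** *Let $m$ be a σ-finite atomless Borel measure on $\mathbb R$. Let $X,Y$ be real $m$-integrable Borel functions, with $X$ nondecreasing, such that*
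$$\int(Y-X)\,dm=0,\qquad\int_s^\infty(Y-X)\,dm\ge0\quad(s\in\mathbb R).$$
*Then $X=TY$ for a normal doubly stochastic map $T$ on $L_\infty(m)$.*

*Proof.* The atomless measures $\alpha=(Y-X)_+\,m$ and $\beta=(X-Y)_+\,m$ have the same finite mass $\kappa$, and we may assume $\kappa>0$. Their tail functions $A(s)=\alpha(s,\infty)$ and $B(s)=\beta(s,\infty)$ are continuous and satisfy $A\ge B$. For $0<v<\kappa$, put
$$a(v)=\sup\{s:A(s)>v\},\qquad b(v)=\sup\{s:B(s)>v\}.$$
These quantile functions carry Lebesgue measure to $\alpha$ and $\beta$, and $A(a(v))=B(b(v))=v$. Since $a\ge b$, for almost every $v$ we have
$$Y(a(v))>X(a(v))\ge X(b(v))>Y(b(v)).\tag{4}$$

Let $S$ exchange $a(v)$ and $b(v)$. That is, up to null sets, $S=b\circ A$ on $\{Y>X\}$, $S=a\circ B$ on $\{Y<X\}$, and $S$ is the identity elsewhere. Then $S$ preserves $\alpha+\beta$, and $S\circ S$ is the identity almost everywhere. Put
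$$\theta=\frac{Y-X}{Y-Y\circ S}\ \text{ on }\{X\ne Y\},\qquad\theta=0\ \text{ elsewhere}.$$
By (4), $0\le\theta\le1$ almost everywhere. Define
$$T\xi=(1-\theta)\,\xi+\theta\cdot(\xi\circ S).$$

The measure $\theta\,m=|Y-Y\circ S|^{-1}(\alpha+\beta)$ is $S$-invariant. Hence $\int T\xi\,dm=\int\xi\,dm$ for every Borel $\xi\ge0$. So the formula respects null sets and defines a doubly stochastic map together with its $L_1$-extension. The map is normal by monotone convergence, since $m$ is σ-finite. Finally, $TY=Y-\theta\,(Y-Y\circ S)=X$. ∎

The next lemma lets us pass between operators and functions.

**Lemma 3.** *For $i=1,2$, let $z_i$ be a self-adjoint integrable operator affiliated with a σ-finite semifinite algebra $(\mathcal N_i,\tau_i)$. Suppose that $z_1$ and $z_2$ have the same distribution $\nu$ on $\mathbb R\setminus\{0\}$, and that both kernels have infinite trace. Then some normal, completely positive, doubly stochastic map $\mathcal N_1\to\mathcal N_2$ sends $z_1$ to $z_2$.*

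*Proof.* Drop the index $i$ for the moment. Write $E^z\{0\}=\sum_jp_j$ with countably many nonzero projections of finite trace. Divide $[0,\infty)$ into consecutive intervals $I_j$ of lengths $\tau(p_j)$, and put
$$d_n=\sum_j\frac{|I_j\cap[n,n+1)|}{|I_j|}\,p_j\qquad(n\ge0).$$
Then $d_n\ge0$, $\tau(d_n)=1$ and $\sum_nd_n=E^z\{0\}$.

Let $\mathcal C=L_\infty(\nu)\oplus\ell_\infty$, where $\ell_\infty$ carries the counting trace. Define $\Gamma:\mathcal C\to\mathcal N$ and $\Gamma':\mathcal N\to\mathcal C$ by
$$\Gamma(\xi\oplus c)=\xi(z)+\sum_nc_nd_n,\qquad\Gamma'(w)=\hat w\oplus(\tau(wd_n))_n .$$
Here we set $\xi(0)=0$. For $w\ge0$, the function $\hat w$ is the $\nu$-density of the measure $\tau(wE^z(\cdot))\le\|w\|\,\nu$, and we extend linearly.

Both maps are positive, unital, trace-preserving and normal. They are completely positive because $\mathcal C$ is commutative. They exchange $\xi\oplus0$ and $\xi(z)$, so their $L_1$-extensions exchange $\mathrm{id}\oplus0$ and $z$. The required map is $\Gamma_2\circ\Gamma_1'$. ∎

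**Proposition 4.** *If $x\prec y$ and $\tau(1-s(x)\vee s(y))=\infty$, then $x=\varphi(y)$ for a normal, completely positive, doubly stochastic map $\varphi$ on $\mathcal M$.*

*Proof.* The projection $s(x)\vee s(y)$ is σ-finite, being the support of the integrable operator $|x|+|y|$. Add to it countably many orthogonal projections from its complement, each of finite trace at least $1$. This gives a σ-finite projection $p$ such that $x$ and $y$ have kernels of infinite trace in $p\mathcal Mp$.

Let $dm=s^{-2}\,ds$ on $\mathbb R$. Define $X(0)=0$ and
$$X(s)=\lambda(1/s;x_+),\qquad X(-s)=-\lambda(1/s;x_-)\qquad(s>0).$$
Define $Y$ from $y$ in the same way. These functions are nondecreasing, with distributions $\nu_x$ and $\nu_y$. Thus $\int(Y-X)\,dm=0$, and for $s>0$,
$$\int_{\pm s}^\infty(Y-X)\,dm=\int_0^{1/s}\big(\lambda(t;y_\pm)-\lambda(t;x_\pm)\big)\,dt\ge0 .$$
The inequality at $s=0$ follows by taking a limit.

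Let $T$ be given by Lemma 2. Using Lemma 3 for the outer arrows, we obtain a composite map
$$\psi:\ p\mathcal Mp\longrightarrow L_\infty(m)\oplus\ell_\infty\xrightarrow{\ T\oplus\mathrm{id}\ }L_\infty(m)\oplus\ell_\infty\longrightarrow p\mathcal Mp$$
under which $y\mapsto Y\oplus0\mapsto X\oplus0\mapsto x$. Put $\varphi(w)=\psi(pwp)+(1-p)w(1-p)$. ∎

Applying Proposition 4 in $\mathcal A=\mathcal B=\mathcal M\oplus\ell_\infty$ gives (b)⇒(a), which completes **(I)**.

If $\mathcal M$ is not σ-finite, then neither is $1-s(x)\vee s(y)$, so this projection has infinite trace. Proposition 4 then gives the first half of **(II)**.

## 4. The σ-finite obstruction

Let $\mathcal M$ be σ-finite. Write $1=\sum_{n\ge0}p_n$ with projections satisfying $0<\tau(p_n)<\infty$. Put $e_n=p_0+\dots+p_n$, $t_n=\tau(e_n)$ and $t_{-1}=0$. Let
$$y=\sum_{n\ge1}\frac{2^{-n}}{\tau(p_n)}\,p_n .$$
Its support $1-p_0$ has infinite trace, so $g=\lambda(\cdot\,;y)$ is strictly positive.

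Let $c_n$ be the mean of $g$ on $(t_{n-1},t_n)$, and put $x=\sum_{n\ge0}c_np_n$. The $c_n$ are nonincreasing. Hence $\int_0^tf$ is the piecewise linear interpolant of the concave function $\int_0^tg$ at the points $t_n\to\infty$. Therefore $x\prec y$.

Suppose that $x=\varphi(y)$ with $\varphi$ doubly stochastic on $\mathcal M$. Take $r=g(t_n)>0$ and compress (3) by $e_n$. This gives
$$P_y(r)=\int_0^{t_n}(g-r)=\tau((x-r)e_n)\le P_y(r)-r\,\tau(\varphi(p_0)e_n).$$
So $\tau(\varphi(p_0)e_n)=0$ for all $n$. Letting $n\to\infty$ gives $\tau(p_0)=\tau(\varphi(p_0))=0$, a contradiction. This completes **(II)**.

## 5. Extreme points

**Proposition 5.** *Let $x\prec y$, and let $U$ be the open set $\{r\in\mathbb R:u(r)>0\}$. Then $x$ is extreme in $\Omega(y)$ if and only if $E^x(J)$ is zero or an atom for every connected component $J$ of $U$.*

*Proof. Necessity.* Suppose that $E^x(J)$ is neither zero nor an atom. Exhausting $J$ by compact intervals, we find a compact interval $K\subset J$ such that $e=E^x(K)$ is neither zero nor an atom. Choose orthogonal nonzero projections $p,q\le e$ of finite trace, and put
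$$k=p/\tau(p)-q/\tau(q).$$
Choose a compact interval $K'\subset J$ containing $K$ in its interior.

Let $z=x\pm\varepsilon k$. Then $\tau(z)=\tau(y)$, and $z$ commutes with $e$ and agrees with $x$ on $1-e$. For small $\varepsilon>0$, the spectrum of $ze$ in $e\mathcal Me$ lies in $K'$, and $2\varepsilon\le\min_{K'}u$.

- If $r\notin K'$, then $h_r$ is affine on $K'$. So $h_r(z)-h_r(x)$ is a multiple of $k$, and $P_z(r)=P_x(r)\le P_y(r)$.
- If $r\in K'$, then (1) gives $P_z(r)\le P_x(r)+2\varepsilon\le P_y(r)$.

Thus $x\pm\varepsilon k\in\Omega(y)$, and $x$ is not extreme.

*Sufficiency.* Suppose that $x\pm k\in\Omega(y)$, so that $\tau(k)=0$. Put $z=x+k$. Let $r\notin U$, and let $e$ be either $E^x(r,\infty)$ or $E^x[r,\infty)$. We claim that
$$\tau(ke)=0\qquad\text{and}\qquad E^z(r,\infty)\le e\le E^z[r,\infty).\tag{5}$$
For $r\ge0$, Lemma 1 gives
$$P_x(r)\pm\tau(ke)=\tau((x\pm k-r)e)\le P_{x\pm k}(r)\le P_y(r)=P_x(r).$$
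So equality holds throughout, and (5) follows from Lemma 1. For $r<0$, use symmetry and take complementary projections. By (5), each such $e$ commutes with $z$, and hence with $k$.

Let $J$ be a component of $U$. Its finite endpoints lie outside $U$. So $E^x(J)$ commutes with $k$, and $\tau(kE^x(J))=0$. Since $E^x(J)$ is zero or an atom, $kE^x(J)$ is a scalar multiple of it. Therefore $kE^x(J)=0$.

Now let $r\le r'$ both lie outside $U$, and put $q=E^x[r,r']$. By (5), $q$ commutes with $k$ and $q\le E^z[r,r']$. Both $xq$ and $zq$ thus lie between $rq$ and $r'q$, so $\|kq\|\le r'-r$.

Given $\varepsilon>0$, cover the closed set $\mathbb R\setminus U$ by the convex hulls of its nonempty intersections with the intervals $[n\varepsilon,(n+1)\varepsilon]$, $n\in\mathbb Z$. These hulls are intervals $[r,r']$ as above, of length at most $\varepsilon$. The projection $E^{|k|}(\varepsilon,\infty)$ is orthogonal to all the corresponding $E^x[r,r']$ and to all the $E^x(J)$. These projections have supremum $1$, so $\|k\|\le\varepsilon$. Hence $k=0$. ∎

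**Proof of (III).** We translate Proposition 5. By symmetry, it is enough to write out the argument for the positive parts.

*Suppose that $x$ is extreme.* The spectral projection of $x$ for any neighbourhood of $0$ has infinite trace, so $0\notin U$. Fix $t>0$ and put $c=f(t)$.

If $u(c)=0$, then (2) for the cut $(t,c)$ gives $D(t)=0$ and, by right-continuity, $g(t)\le c$. Since $D\ge0$, its right derivative $g(t)-c$ at $t$ is nonnegative. So (i) holds.

Otherwise $c$ lies in a component $J=(a,b)$ of $U$, with $0\le a<b\le\infty$. The interval $I=\{f\in J\}$ has length $\tau(E^x(J))$, which is positive by right-continuity. So $E^x(J)$ is an atom, and $x$ is scalar on it. Hence $f$ is constant almost everywhere on $I$, and so everywhere on $I$ by right-continuity. Thus $I=\{f=c\}$ and $E^x(J)=E^x\{c\}$.

Let $t_1<t_2<\infty$ be the endpoints of $I$. Then $(t_2,a)$ is a cut, so (2) gives $0\le D(t_2)\le u(a)=0$. Also, either $t_1=0$, or $b<\infty$ and $(t_1,b)$ is a cut. In both cases $D(t_1)=0$. Therefore
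$$\int_Ig=\int_If=c\,\tau(E^x\{c\}),$$
and (i) or (ii) holds.

*Conversely, suppose that (i) or (ii) holds for each sign and each $t$.* In (ii) we must have $c>0$, since otherwise $\int_t^\infty g=0$ and $g(t)=0=c$. So the distinct level sets $I_n=\{f=c_n\}$ occurring in (ii) are intervals of finite positive length, and there are countably many of them. The mean of $g$ on $I_n$ is $c_n$, and $f=g$ outside $\bigcup_nI_n$.

It follows that $\tau(x_+)=\tau(y_+)$, and that for $r\ge0$,
$$u(r)=\sum_n\int_{I_n}\big((g-r)_+-(c_n-r)_+\big)=\sum_n\min\Big\{\int_{I_n}(g-r)_+,\ \int_{I_n}(r-g)_+\Big\}.$$
Together with symmetry, this shows that $x\prec y$ and $u(0)=0$.

The $n$th term of the sum is positive exactly on
$$J_n=\big(\operatorname{ess\,inf}_{I_n}g,\ \operatorname{ess\,sup}_{I_n}g\big).$$
Since $g$ is monotone, these open intervals are disjoint. The nonempty ones are therefore the components of $U$ in $(0,\infty)$.

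For $s\notin I_n$, the number $f(s)$ is a value or a mean of $g$ taken entirely on one side of $I_n$. So $f(s)\notin J_n$. Hence $E^x(J_n)\le E^x\{c_n\}$, which is an atom. By symmetry and Proposition 5, $x$ is extreme. ∎

**Proof of (IV).** If the factor $\mathcal M$ has no atoms, (ii) cannot occur. Otherwise $\mathcal M\cong B(H)$ and $\tau=\omega\operatorname{Tr}$ for some $\omega>0$. Then $f$ and $g$ are constant on each interval $[n\omega,(n+1)\omega)$. A level set in (ii) would be one of these intervals, and the integral condition would force $f=g$ on it. So (ii) cannot occur here either. By (III), an extreme point $x$ therefore satisfies $\nu_x=\nu_y$.

Given $\varepsilon>0$, choose a real simple function $\xi$, vanishing near $0$, with $\int|\xi(t)-t|\,d\nu_y(t)<\varepsilon$. Then $\xi(x)=\sum a_jp_j$ and $\xi(y)=\sum a_jq_j$ for finite orthogonal families of projections with $\tau(p_j)=\tau(q_j)<\infty$. In a factor, projections of equal finite trace are equivalent, and so are their complements. Hence $\xi(x)=v\,\xi(y)\,v^*$ for a unitary $v\in\mathcal M$, and $\|x-vyv^*\|_1<2\varepsilon$.

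Conversely, let $x$ lie in the $L_1$-closure of the unitary orbit of $y$. Then $\tau(x)=\tau(y)$, and $P_x=P_y$ by (1). So $x\prec y$ and $U=\varnothing$, and $x$ is extreme by Proposition 5. ∎
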